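# CHARACTERIZATION OF THE EXPONENTIAL FAMILIES WITH POLYNOMIAL VARIANCE FUNCTION

Claude

*Autonomous unpublished manuscript*

We determine, in every degree, the types of real natural exponential families with polynomial variance function. A polynomial $V$ of degree at least 3 is, up to a positive factor, a variance function on a component $M$ of $\{V>0\}$ if and only if no solution of $z'=iV(z)$ starting in $M$ reaches infinity in finite time. In each degree this condition is described by finitely many polynomial inequalities. We write them down in degree 4, which gives the list following those of Morris and of Letac and Mora.

**1. Introduction.** Let $F$ be a natural exponential family (NEF) on $\mathbb R$, with domain of the means $M_F$ and variance function $V_F$. Since $V_F$ determines $F$, a basic problem is to decide which functions, and first of all which polynomials, are variance functions. The known answers are lists of *types*, two families having the same type when they differ by an affine map and a convolution power. Morris (1982) found the six types of degree at most 2, and Letac and Mora (1990) the six types of degree 3. Hassairi and Zarai (2004) characterized the cubic families by a weak orthogonality of their associated polynomials, and Kokonendji (2005) extended this to higher degrees. Such characterizations start from a given family and do not say which families exist.

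Beyond degree 3, the results on existence known to us are partial. Bar-Lev (1987) showed that a nonzero polynomial with nonnegative coefficients which vanishes at 0 is a variance function. The resulting families are studied in Bar-Lev, Letac and Ridder (2024) and Bar-Lev (2026). The closest work to ours is that of Bar-Lev, Bshouty and Enis (1991, 1992). By continuing the mean to complex values of the parameter, they obtained necessary conditions on a polynomial, which are sufficient in degree 3 and for some subclasses of higher degree. Chen (2015) treats a conjecture of theirs about one such subclass.

In this paper we solve the problem of types in all degrees. Let $V$ be a real polynomial of degree at least 3 and let $M$ be a component of $\{V>0\}$. We prove that $V/\lambda$ is a variance function on $M$ for some $\lambda>0$ if and only if the solutions of $z'=iV(z)$ starting in $M$ exist for all real times, and that every large $\lambda$ is then allowed. In the language of Jørgensen (1987), this determines the polynomial variance functions of exponential dispersion models.

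The necessity of the condition is easy and belongs, like the use of the residues of $1/V$, to the approach of Bar-Lev, Bshouty and Enis. The new part is its sufficiency. The differential equation forces the modulus of the candidate Laplace transform to decrease along vertical lines, and we deduce that its high powers are transforms of positive measures. The principle of proving positivity of high powers by the saddle point method comes from work on polynomials and power series; see De Angelis (2003), Bergweiler and Eremenko (2015) and Michelen and Sahasrabudhe (2019). Here the saddle point runs into a branch point, near which the Gaussian approximation has to be replaced by a stable one.

Section 2 introduces the flow and states the estimates we need, whose proof is postponed to Section 6. Section 3 contains the main theorem. In Section 4 we reduce the criterion to a finite test, show that it is semialgebraic, and make it explicit for all polynomials with a single pair of simple nonreal roots and for all quartics. We do not compute the exact set of allowed $\lambda$, and Section 5 shows that no similar answer exists for that question. Unlike the families of degree 3, quartic families need not be infinitely divisible, and the set of quartic variance functions, with the factor prescribed, is not semialgebraic.

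**2. Exponential families and associated flows.** We first fix the notation; see Letac and Mora (1990) for the standard facts. Let $\mu$ be a positive measure on $\mathbb R$, not concentrated at a point, whose Laplace transform $L_\mu(\theta)=\int e^{\theta x}\mu(dx)$ is finite on a set with nonempty interior $\Theta(\mu)$. Put $k_\mu=\log L_\mu$. The laws $e^{\theta x-k_\mu(\theta)}\mu(dx)$, $\theta\in\Theta(\mu)$, form a NEF $F$, with $M_F=k_\mu'(\Theta(\mu))$ and $V_F(k'_\mu)=k''_\mu$. If $V_F$ is the restriction of a polynomial $V$, then $M_F$ is a component of $\{V>0\}$, because $L_\mu$ cannot be continued analytically through a finite endpoint of $\Theta(\mu)$.

From now on, $V$ is a real polynomial of degree $n\ge3$ with leading coefficient $v$, and $M$ is a component of $\{m\in\mathbb R:V(m)>0\}$. We write
$$\beta=\frac1{n-1},\qquad \alpha=1-\beta .$$
The letters $c$ and $C$ denote positive constants which may change from line to line.

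Let $\Lambda$ be the set of $\lambda>0$ such that $V/\lambda$ is the variance function of a NEF with domain of the means $M$. We call $(V,M)$ *admissible* if $\Lambda\neq\emptyset$. A convolution power of order $\lambda$, followed by $x\mapsto x/\lambda$, divides the variance function by $\lambda$. The types of degree $n$ are therefore the admissible pairs, taken up to affine changes of $m$ and multiplication of $V$ by positive constants.

Let $\psi$ be a primitive of $1/V$ on $M$, let $\Theta=\psi(M)$ and $\tau=\psi^{-1}$, and let $k$ be a primitive of $\tau$. Thus
$$k'=\tau,\qquad k''=\tau'=V(\tau). \tag{2.1}$$
Then $\lambda\in\Lambda$ if and only if $e^{\lambda k}$ is, on $\Theta$, the Laplace transform of a positive measure.

DEFINITION 2.1. The pair $(V,M)$ is *complete* if, for every $m\in M$, the solution of
$$z'(t)=iV(z(t)),\qquad z(0)=m, \tag{2.2}$$
is defined for all $t\in\mathbb R$.

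Completeness holds if and only if $\tau$ extends holomorphically to the strip $S=\Theta+i\mathbb R$. Indeed, for such an extension, $t\mapsto\tau(\sigma+it)$ solves (2.2) with $m=\tau(\sigma)$. Conversely, define $\tau(\sigma+it)$ as this solution. Then $\partial_\sigma\tau$ and $V(\tau)$ solve the same linear equation in $t$ with the same initial value. Hence $\partial_t\tau=i\partial_\sigma\tau$, which is the Cauchy–Riemann equation.

We next recall the local form of the solutions near infinity, which is classical for polynomial vector fields [see Branner and Dias (2010)]. For large $|z|$, the function $\Psi(z)=-\int_z^\infty dw/V(w)$ is single valued, and
$$\Psi(z)=-(b/z)^{n-1}(1+O(1/z)),\qquad b^{n-1}=\beta/v .$$
We take $b>0$ when $v>0$. By extracting a root and inverting, we get a conformal map $H(w)=b/w+O(1)$ of a punctured disk $0<|w|<\rho^\beta$ onto a punctured neighborhood of infinity, with $\Psi(H(w))=-w^{n-1}$ and $|H(w)|\le2|b/w|$. Choose $R$ so that every $z$ with $|z|\ge R$ is of the form $H(w)$ with $|w|<(\rho/2)^\beta$. A holomorphic solution of $\tau'=V(\tau)$ with $|\tau(\theta_1)|\ge R$ is then given near $\theta_1$ by
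$$\tau(\theta)=H\big((\theta^*-\theta)^\beta\big),\qquad \theta^*=\theta_1-\Psi(\tau(\theta_1)),\qquad|\theta^*-\theta_1|<\rho/2, \tag{2.3}$$
for some branch of the power. When $V$ varies slightly among the polynomials of degree $n$, the numbers $\rho$ and $R$ can be kept fixed and $H$ varies continuously.

LEMMA 2.1. (a) *Let $(V,M)$ be complete and put $d(\sigma)=\min\{1,\operatorname{dist}(\sigma,\mathbb R\setminus\Theta)\}$. For $\sigma\in\Theta$ and $t\in\mathbb R$,*
$$|\tau(\sigma+it)|\le Cd(\sigma)^{-\beta},\qquad \int_t^{t+1}|\tau(\sigma+is)|^n\,ds\le Cd(\sigma)^{-\beta}. \tag{2.4}$$

(b) *If $M$ is bounded, then $(V,M)$ is not complete.*

(c) *Let $V_j\to V$, all of degree $n$, and let $M_j$ be the component of $\{V_j>0\}$ containing a fixed point of $M$. If every $(V_j,M_j)$ is complete, so is $(V,M)$.*

PROOF. (a) Suppose $|\tau(\theta_1)|\ge R$ with $\operatorname{Re}\theta_1=\sigma$. The point $\theta^*$ of (2.3) is not in $S$, since $\tau$ would be unbounded near it. Hence $|\operatorname{Re}\theta^*-\sigma|\ge d(\sigma)$, and (2.3) holds on the convex set $S\cap\{|\theta-\theta^*|<\rho\}$. There $|\tau(\theta)|\le C|\theta-\theta^*|^{-\beta}$, which gives the first bound.

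On a vertical segment of length $\rho/2$, either $|\tau|<R$ throughout, or the last inequality holds throughout with a single $\theta^*$. Since $n\beta=1+\beta$, integration gives the second bound.

(b) Both ends of $M$ are roots of $V$, so $\Theta=\mathbb R$. By (a), $\tau$ would be a bounded nonconstant entire function.

(c) Let $m\in M$. For large $j$ we have $m\in M_j$, and the points $\psi_j(m)$ stay away from the ends of $\psi_j(M_j)$. The constant in (2.4) is locally uniform in $V$, so the solutions of $z'=iV_j(z)$, $z(0)=m$, are uniformly bounded. By continuous dependence, the solution of (2.2) is bounded on its interval of existence, which is therefore $\mathbb R$. $\square$

If $M$ is unbounded, an affine change of $m$ gives $v>0$ and leads to one of three cases:

(I) $M=(0,\infty)$ and $\kappa=V'(0)>0$;

(II) $M=(0,\infty)$ and $0$ is a root of order $p\ge2$;

(III) $M=\mathbb R$.

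We call such a pair *normalized*, and we then choose
$$\psi(m)=-\int_m^\infty\frac{dw}{V(w)},\qquad k(\psi(m))=-\int_m^\infty\frac{w\,dw}{V(w)} .$$
The interval $\Theta$ is $(-\infty,0)$ in cases (I) and (II). In case (III) it is bounded with right end 0, and replacing $V(m)$ by $V(-m)$ exchanges the roles of its two ends.

Whether or not the pair is complete, $\tau(\theta)=H((-\theta)^\beta)$ for small $\theta<0$, with the principal branch. This formula continues $\tau$ and $k$ to a half disk. With $A=b/\alpha$ we get, as $\theta\to0$ in $\operatorname{Re}\theta\le0$,
$$k(\theta)\sim-A(-\theta)^\alpha,\qquad k'(\theta)\sim A\alpha(-\theta)^{-\beta},\qquad k''(\theta)\sim A\alpha\beta(-\theta)^{-1-\beta}. \tag{2.5}$$
Since $0<\alpha<1$, it follows that
$$\operatorname{Re}k(\theta)\le-c|\theta|^\alpha\qquad\text{for small }\theta\text{ with }\operatorname{Re}\theta\le0. \tag{2.6}$$

Put $P=\pi/\kappa$ in case (I) and $P=\infty$ otherwise. For a complete normalized pair and $\sigma\in\Theta$, define
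$$r(\sigma)=\min\{P,\operatorname{dist}(\sigma,\mathbb R\setminus\Theta)\},\qquad N(\sigma)=r(\sigma)^2k''(\sigma),$$
$$D(\sigma,t)=k(\sigma)-\operatorname{Re}k(\sigma+it)=\int_0^{|t|}\operatorname{Im}\tau(\sigma+is)\,ds .$$
The following estimates are proved in Section 6.

THEOREM 2.1. *Let $(V,M)$ be normalized and complete.*

(a) *We have $\operatorname{Im}\tau(\sigma+it)>0$ for $\sigma\in\Theta$ and $0<t<P$. In case* (I), *$\tau(\theta)=\sum_{l\ge1}g_le^{l\kappa\theta}$ on $S$, with $g_l$ real and $g_1>0$.*

(b) *For every bounded interval $J\subset\Theta$ and every $\delta>0$, there is $c>0$ such that $D(\sigma,t)\ge c\log(2+|t|)$ for $\sigma\in J$ and $\delta\le|t|\le P$.*

(c) *There are $c,C>0$ such that, for all $\sigma\in\Theta$,*
$$D(\sigma,t)\ge cN(\sigma)\log\big(1+t^2/r(\sigma)^2\big)\qquad\text{for }|t|\le P,$$
$$|k''(\theta)|\le Ck''(\sigma)\qquad\text{for }|\theta-\sigma|\le r(\sigma)/2 .$$

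(d) *As $\sigma\to0$, $N(\sigma)\asymp|\sigma|^\alpha$. As $\sigma\to-\infty$, $N(\sigma)\asymp\tau(\sigma)$ in case* (I), *and $N(\sigma)$ stays away from $0$ in case* (II).

**3. Characterization of the polynomial families by completeness.** We can now prove the main result.

THEOREM 3.1. *Let $V$ be a real polynomial of degree at least $3$ and let $M$ be a component of $\{V>0\}$. The following statements are equivalent:*

(i) *For some $\lambda>0$, $V/\lambda$ is the variance function of a NEF with domain of the means $M$.*

(ii) *The pair $(V,M)$ is complete.*

(iii) *For all sufficiently large real $\lambda$, $V/\lambda$ is the variance function of a NEF with domain of the means $M$.*

PROOF. (iii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (ii). The Laplace transform $L=e^{\lambda k}$ extends holomorphically to $S$. So $L'/(\lambda L)$ is a meromorphic extension of $\tau$, and it satisfies $\tau'=V(\tau)$. A pole of order $q$ would give $q+1=nq$, which is impossible for $n\ge3$.

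(ii) $\Rightarrow$ (iii). By Lemma 2.1(b) we may assume that the pair is normalized. We proceed in four steps.

*Step 1: a signed measure with transform $e^{\lambda k}$.* Put
$$f_\lambda(x)=\frac1{2\pi}\int_{-P}^{P}e^{\lambda k(\sigma+it)-(\sigma+it)x}\,dt,\qquad\sigma\in\Theta, \tag{3.1}$$
where $x\in\{0,\kappa,2\kappa,\dots\}$ in case (I) and $x\in\mathbb R$ otherwise. In case (I), Theorem 2.1(a) gives
$$e^{\lambda k(\theta)}=e^{\lambda k(-\infty)}\exp\Big\{\lambda\sum_{l\ge1}\frac{g_l}{l\kappa}e^{l\kappa\theta}\Big\}=\kappa\sum_xf_\lambda(x)e^{\theta x}, \tag{3.2}$$
and $f_\lambda(0)>0$.

In cases (II) and (III), parts (b)–(d) of Theorem 2.1 provide $\lambda_1$ such that, for $\lambda\ge\lambda_1$, $e^{\lambda k(\sigma+it)}=O(t^{-2})$ as $|t|\to\infty$, locally uniformly in $\sigma\in\Theta$. Then $f_\lambda$ is real and continuous, and it is independent of $\sigma$ by Cauchy's theorem. It is $O(e^{-\sigma x})$ for every $\sigma$ in the open interval $\Theta$, so $e^{\sigma x}f_\lambda(x)$ is integrable for every such $\sigma$. Fourier inversion gives $\int e^{\theta x}f_\lambda(x)\,dx=e^{\lambda k(\theta)}$.

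In case (II) we have $k<0$ on $\Theta$, and (c) and (d) give $|f_\lambda(x)|\le C|\sigma|e^{-\sigma x}$ for $\sigma\le-1$ and large $\lambda$. Letting $\sigma\to-\infty$ shows that $f_\lambda(x)=0$ for $x<0$, and by continuity for $x=0$.

It remains to prove that $f_\lambda\ge0$ for all large $\lambda$. Suppose on the contrary that
$$\lambda_j\to\infty,\qquad f_{\lambda_j}(x_j)<0 . \tag{3.3}$$
In each case $x_j/\lambda_j\in M$, so $x_j=\lambda_j\tau(\sigma_j)$ with $\sigma_j\in\Theta$. Put $K_j=\lambda_jN(\sigma_j)$. We pass to subsequences freely and often omit the index $j$.

*Step 2: the sequence $K_j$ is bounded.* Suppose $K\to\infty$. Take $\sigma=\sigma_j$ in (3.1) and substitute $t=s/\sqrt{\lambda k''(\sigma)}=sr(\sigma)/\sqrt K$. Up to a positive factor, $f_\lambda(x)$ equals
$$\int\exp\big\{\lambda[k(\sigma+it)-k(\sigma)-itk'(\sigma)]\big\}\,ds,$$
where the range of integration contains $[-\sqrt K,\sqrt K]$.

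By Theorem 2.1(c) and Cauchy's inequality, $|k'''(\sigma+it)|\le Ck''(\sigma)/r(\sigma)$ for $|t|\le r(\sigma)/4$. For fixed $s$, the exponent is therefore $-s^2/2+O(|s|^3/\sqrt K)$. On the whole range, the integrand has modulus at most $(1+s^2/K)^{-cK}$, which is at most $(1+cs^2)^{-1}$ once $cK\ge1$. So the integral tends to $\sqrt{2\pi}$, contradicting (3.3).

*Step 3: reduction to $\sigma_j\to0$.* By Step 2, $N(\sigma_j)\to0$, so we may assume that $\sigma_j$ tends to an end of $\Theta$. In case (II) this end is 0, by Theorem 2.1(d). In case (III) we may assume that it is 0, by symmetry.

In case (I), suppose $\sigma_j\to-\infty$. Then $x_j\asymp K_j$ is bounded, and we may assume $x_j=l\kappa$ with $l$ fixed. By (3.2), $\kappa e^{-\lambda k(-\infty)}f_\lambda(l\kappa)$ is a polynomial in $\lambda$ with leading term $(\lambda g_1/\kappa)^l/l!$. This contradicts (3.3).

*Step 4: the branch point.* Now $\sigma_j\to0$ and $x_j\asymp\lambda_j|\sigma_j|^{-\beta}\to\infty$. The numbers
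$$h_j=A\lambda_jx_j^{-\alpha}\asymp(\lambda_j|\sigma_j|^\alpha)^\beta\asymp K_j^\beta$$
are bounded, so we may assume $h_j\to h\in[0,\infty)$. We use (3.1) on the line $\theta=-1/x+it$ and integrate twice by parts:
$$x^2f_\lambda(x)=\frac1{2\pi}\int_{-P}^P\big(\lambda k''(\theta)+\lambda^2k'(\theta)^2\big)e^{\lambda k(\theta)-\theta x}\,dt . \tag{3.4}$$
The boundary terms vanish by periodicity in case (I). In the other cases they vanish because $e^{\lambda k}$ decays and $k'$ is bounded on the line. Fix a small $\delta>0$.

Consider first $|t|\ge\delta$. We have $|e^{-\theta x}|=e$, $k(-1/x)<0$ and $|k''|+|k'|^2\le C(1+|\tau|^n)$. By (2.4) and Theorem 2.1(b), this part of (3.4) has modulus at most
$$C\lambda^2x^\beta\sum_{l\ge0}(2+l)^{-c\lambda}=o(\lambda x^\beta).$$
This bound allows for further singularities of $\tau$ on the boundary of $S$.

For $|t|\le\delta$, write $\theta=-\zeta/x$ with $\zeta=1+is$, and divide by $A\lambda x^\beta$. By (2.5), the integrand with respect to $ds$ converges pointwise to $Q(\zeta)e^\zeta$, where
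$$Q(\zeta)=\big(\alpha\beta\,\zeta^{-1-\beta}+h\alpha^2\zeta^{-2\beta}\big)e^{-h\zeta^\alpha}.$$
By (2.5) and (2.6), its modulus is at most
$$C|\zeta|^{-1-\beta}\big(1+h_j|\zeta|^\alpha\big)e^{-ch_j|\zeta|^\alpha}\le C|\zeta|^{-1-\beta},$$
which is integrable. Therefore
$$\frac{x^{2-\beta}f_\lambda(x)}{A\lambda}\longrightarrow\frac1{2\pi}\int_{\mathbb R}Q(1+is)e^{1+is}\,ds . \tag{3.5}$$

The first factor of $Q$ equals $\int_0^\infty e^{-\zeta y}q(y)\,dy$, where
$$q(y)=\frac{\alpha\beta\,y^\beta}{\Gamma(1+\beta)}+\frac{h\alpha^2y^{2\beta-1}}{\Gamma(2\beta)}>0 .$$
If $h=0$, the limit in (3.5) is $q(1)$. If $h>0$, the second factor is the transform of a one-sided stable density of index $\alpha$, which is bounded, continuous and positive on $(0,\infty)$. The limit is then the value at 1 of the convolution of $q$ with this density. In both cases the limit is positive, contradicting (3.3). $\square$

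The proof also gives the families. For large $\lambda$, formula (3.1) defines a generating measure for the variance function $\lambda V(m/\lambda)$. This measure lives on a lattice in case (I) and has a continuous density in cases (II) and (III).

**4. Characterization of the polynomial families by residues.** Let $(V,M)$ be normalized and let $U$ be the set of distinct roots of $V$ in the open upper half plane. For $E\subset U$, put
$$\omega_E=2\pi i\sum_{u\in E}\operatorname{Res}(1/V,u).$$
We call $E$ *critical* if $-\operatorname{Re}\omega_E\in\Theta$ and $\operatorname{Im}\omega_E<0$. When $M=(0,\infty)$, the first condition reads $\operatorname{Re}\omega_E>0$. When $M=\mathbb R$ we have $\Theta=(-\omega_U,0)$, and it reads $\operatorname{Re}\omega_E>0$ and $\operatorname{Re}\omega_{U\setminus E}>0$.

THEOREM 4.1. (a) *A normalized pair is admissible if and only if, for every critical $E$, the solution of* (2.2) *with $m=\tau(-\operatorname{Re}\omega_E)$ exists on $[0,-\operatorname{Im}\omega_E]$. In particular, it is admissible if no set is critical.*

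(b) *Let $(V_s,M)$, $0\le s\le1$, be a continuous path of normalized pairs of degree $n$, along which the nonreal roots stay distinct and nonreal, with constant multiplicities. Suppose that each $\operatorname{Re}\omega_E$ has a constant sign in $\{-,0,+\}$. Then either all these pairs are admissible or none is.*

(c) *For each $n$, and for $M=(0,\infty)$ or $\mathbb R$, the coefficients of the admissible polynomials of degree $n$ form a semialgebraic set.*

PROOF. By Theorem 3.1, admissibility is the same as completeness.

(a) The condition is clearly necessary. Suppose that the pair is not complete. Since $z(-t)=\overline{z(t)}$, some solution of (2.2) tends to infinity as $t$ increases to a finite $T>0$. It is not periodic, so it is injective. It enters the upper half plane and stays there for $0<t<T$, because a real value $z(t_0)$ would equal $z(-t_0)$.

This trajectory and the half line $[m,\infty)$ bound a Jordan domain on the Riemann sphere, contained in the upper half plane. Let $E$ be the set of roots in this domain. The form $dz/V(z)$ is holomorphic at infinity and equals $i\,dt$ along the trajectory. The residue theorem gives
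$$\psi(m)+iT=-\omega_E . \tag{4.1}$$
Thus $E$ is critical, and the condition fails for $E$.

(b) The set of $s$ for which the pair is not complete is open, by Lemma 2.1(c). We show that it is closed. Let $s_j\to s$ with $s_j$ in this set. We may assume that (4.1) holds at $s_j$ for some $m_j$ and $T_j$, with the same $E$ for all $j$. The inequalities expressing $-\operatorname{Re}\omega_E\in\Theta$ still hold at $s$, because the signs are constant. Hence $m_j$ converges to a point $m\in M$, and $T_j$ is bounded. If the solution from $m$ for $V_s$ existed at all times, continuous dependence would force $T_j\to\infty$. So $(V_s,M)$ is not complete.

(c) Fix the multiplicities of the real and nonreal roots; there are finitely many choices. Parameterize the corresponding normalized polynomials by $v$ and the real and imaginary parts of their distinct roots. The parameter set is semialgebraic, and the functions $\operatorname{Re}\omega_E$ are rational on it. Prescribing their signs and taking connected components splits it into finitely many path connected semialgebraic sets. By (b), the admissible parameters form a union of some of these sets. Their image in the space of coefficients is semialgebraic by the Tarski–Seidenberg theorem. $\square$

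For example, $\prod_{j=1}^q(m^2+\eta_j^2)$ is admissible on $\mathbb R$ for all $q\geq2$ and $\eta_j>0$, because every $\omega_E$ is real.

When there is only one pair of nonreal roots, and they are simple, the criterion takes a geometric form.

THEOREM 4.2. *Let $0=a_1\le a_2\le\dots\le a_{n-2}$ and $u=\xi+i\eta$ with $\eta>0$. The polynomial*
$$V(m)=\big((m-\xi)^2+\eta^2\big)\prod_{j=1}^{n-2}(m+a_j)$$
*is admissible on $(0,\infty)$ if and only if*
$$\Phi=\sum_{j=1}^{n-2}\arg(u+a_j)\ \ge\ \frac\pi2,$$
*where the arguments are taken in $(0,\pi)$.*

PROOF. We have
$$\omega=\omega_{\{u\}}=\frac{\pi}{\eta\prod_j(u+a_j)}=|\omega|e^{-i\Phi}.$$
So there is a critical set only if $2\pi l<\Phi<2\pi l+\pi/2$ for some integer $l\ge0$. For all other values of $\Phi$, the polynomial is admissible.

Suppose $l\ge1$. As $\xi$ increases to $\infty$, $\Phi$ decreases to 0. Increase $\xi$ until $\Phi=2\pi l$. Along this path $\operatorname{Re}\omega>0$, and the final polynomial is admissible. By Theorem 4.1(b), so is $V$.

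Suppose $l=0$. Then $\xi>0$. As $\eta$ decreases to 0, $\Phi$ decreases and $\operatorname{Re}\omega$ remains positive. For the limiting polynomial, $(0,\xi)$ is a bounded component of the set of positivity. By Lemma 2.1(b) and (c), the pair is not complete for small $\eta$. By Theorem 4.1(b), $V$ is not admissible. $\square$

For $n=3$ the condition is $\xi\le0$, which gives the strict and large arcsine types. The cubics with real roots give the other four types of Letac and Mora. The next degree is as follows.

COROLLARY 4.1. *Up to an affine change of $m$ and a positive factor, the variance functions which are polynomials of degree $4$ are exactly those of Table* 1.

TABLE 1

| $M$ | $V(m)$ | Condition |
|---|---|---|
| $(0,\infty)$ | $m(m+a_1)(m+a_2)(m+a_3)$, with $a_j\ge0$ | none |
| $(0,\infty)$ | $m(m+a)\big((m-\xi)^2+\eta^2\big)$, with $a\ge0$, $\eta>0$ | $\xi\le0$ or $\eta^2\ge\xi(\xi+a)$ |
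| $\mathbb R$ | $\big((m-\xi_1)^2+\eta_1^2\big)\big((m-\xi_2)^2+\eta_2^2\big)$, with $\eta_j>0$ | $(\xi_1-\xi_2)^2\le\lvert\eta_1^2-\eta_2^2\rvert$ |

PROOF. Every monic normalized quartic has one of these three forms. In the first row $U$ is empty. In the second row, $\Phi<\pi/2$ means that $\xi>0$ and $\operatorname{Re}\,u(u+a)>0$, so Theorem 4.2 applies.

In the third row, put $u_j=\xi_j+i\eta_j$. The sets $\emptyset$ and $U$ are never critical, which settles the case $u_1=u_2$. Otherwise,
$$\omega_{\{u_1\}}=\frac{\pi}{\eta_1\big((u_1-\xi_2)^2+\eta_2^2\big)} .$$
Its real part has the sign of $(\xi_1-\xi_2)^2-\eta_1^2+\eta_2^2$, and the symmetric statement holds for $u_2$. If the condition of the table holds, one of the two real parts is nonpositive, so no set is critical.

If the condition fails, both real parts are positive, and they remain so when $\eta_1$ and $\eta_2$ are multiplied by $s\in(0,1]$. For the limiting polynomial at $s=0$, the interval between $\xi_1$ and $\xi_2$ is a bounded component of the set of positivity. Lemma 2.1 and Theorem 4.1(b) show that $V$ is not admissible. $\square$

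**5. Convolution powers of the quartic families.** All families of degree 3 are infinitely divisible, that is, $\Lambda=(0,\infty)$. So the factor $\lambda$ plays no role in the list of Letac and Mora. We show that it cannot be removed from the results of Section 4.

THEOREM 5.1. (a) *There are NEFs with variance function of degree $4$ which are not infinitely divisible.*

(b) *The polynomials of degree $4$ which are variance functions on $(0,\infty)$ do not form a semialgebraic set.*

PROOF. For a complete pair in case (I), formula (3.2) shows that $\Lambda=(0,\infty)$ if and only if all $g_l\ge0$; for the necessity, let $\lambda\to0$. The series $g(z)=\sum g_lz^l$ satisfies $\kappa zg'=V(g)$.

(a) The polynomial
$$V(m)=m(m+3)\big((m-1)^2+4\big)=m^4+m^3-m^2+15m$$
is admissible by Table 1. But $g_2=-g_1^2/15<0$.

(b) Consider $V(m)=m(m+a)((m-\xi)^2+1)$ with $0<a\le1/2$ and $0\le\xi\le\xi^*$, where $\xi^*=\xi^*(a)<1$ is the positive root of $\xi(\xi+a)=1$. These polynomials are admissible, and $P=\pi/(a+a\xi^2)>\pi$. With $u=\xi+i$, put $\omega=\pi/(u(u+a))$. Then $\operatorname{Re}\omega\ne0$ for $\xi<\xi^*$. For $\xi=\xi^*$ we have $\omega=-iT$, where $T=\pi/\sqrt{4+a^2}<\pi/2$.

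Let $y(t)=H((-it)^\beta)$ for small $t>0$, and continue $y$ as a solution of $y'=iV(y)$ to a maximal interval $(0,T_1)$. By analytic dependence on the initial value, $\tau$ extends across $i(0,T_1)$, with $\tau(it)=y(t)$. For $t<\min(T_1,P)$, Theorem 2.1(a) gives $\operatorname{Im}y(t)\ge0$. The inequality is strict, since nonconstant solutions cross the real axis transversally. If $T_1\le P$, then $y$ is a simple loop from infinity to infinity in the upper half plane, and the residue theorem gives $iT_1=\pm\omega$. Hence
$$T_1>P\qquad\text{whenever }\xi<\xi^* . \tag{5.1}$$

*Step 1: for fixed $a$ and $\xi_0<\xi^*$, we have $g_l>0$ for all large $l$, uniformly for $\xi$ near $\xi_0$.* Put $x=l\kappa$ and $\theta=-1/x+it$. Then
$$xg_l=\frac\kappa{2\pi}\int_{-P}^Pk''(\theta)e^{-\theta x}\,dt .$$
Fix a small $\delta$. By (5.1) and continuous dependence, the part $\delta\le|t|\le P$ is $O(1)$, uniformly for $\xi$ near $\xi_0$. The asymptotics (2.5) are also uniform. The computation leading to (3.5), with $h=0$, shows that the part $|t|\le\delta$ is uniformly equivalent to $\kappa A\alpha\beta x^\beta/\Gamma(1+\beta)$. This proves the claim.

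*Step 2: for $\xi=\xi^*$, some $g_l$ is negative.* For $\xi$ slightly larger than $\xi^*$, the polynomial is not admissible. By Theorem 4.1(a), the solution starting at $\tau(-\operatorname{Re}\omega)$ then blows up by time $-\operatorname{Im}\omega$. As $\xi\downarrow\xi^*$, this time tends to $T$, and the value $H((\operatorname{Re}\omega-i\delta)^\beta)$ of the solution at time $\delta$ tends to $y(\delta)$. By continuous dependence, $T_1\le T$ at $\xi=\xi^*$. In particular, $2T_1<P$.

Take $\xi=\xi^*$. By (2.3), $\tau(\theta)=H(\varepsilon(iT_1-\theta)^{1/3})$ for $\theta\in S$ near $iT_1$, where $\varepsilon^3=1$. The value $\varepsilon=1$ would make $\tau(\sigma+iT_1)$ real, contrary to Theorem 2.1(a). Put $\varphi_\sigma(t)=\tau(\sigma+it)/\tau(\sigma)$. As $\sigma\uparrow0$, $\varphi_\sigma(T_1)$ tends to $1/\varepsilon$. Its imaginary part is positive, so $1/\varepsilon=e^{2\pi i/3}$.

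If all $g_l\ge0$, then $\varphi_\sigma$ is the characteristic function of a random variable $X_\sigma$. Since the limit has modulus 1, $e^{iT_1X_\sigma}\to e^{2\pi i/3}$ in probability. Thus $\varphi_\sigma(2T_1)\to e^{4\pi i/3}$, whose imaginary part is negative. This contradicts Theorem 2.1(a).

*Step 3: conclusion.* Write $g(z)=aG(g_1z/a)$. The coefficients $G_l(a,\xi)$ of $G(z)=z+\cdots$ have the signs of the $g_l$, and
$$zG'=G(1+G)\,\frac{(aG-\xi)^2+1}{\xi^2+1}.$$
Solving recursively, we see that each $G_l$ is real analytic on $\mathbb R^2$ and that $G_l(a,0)>0$ for $a\ge0$. For $a=0$ the solution is $z/(1-z)$, so $G_l(0,\xi)=1$.

Let $\hat\xi(a)$ be the largest $\xi\in[0,\xi^*(a)]$ for which all $G_l(a,\xi)\ge0$, that is, for which $V/\lambda$ is a variance function for every $\lambda>0$. By Step 2, $\hat\xi(a)<\xi^*(a)$. Some $G_l$ vanishes at $(a,\hat\xi(a))$, since otherwise Step 1 would make all of them positive slightly to the right.

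Suppose that the set in (b) is semialgebraic. By the Tarski–Seidenberg theorem, $\hat\xi$ is a semialgebraic function, so it is analytic on some interval $(0,a_0)$. For some $l$, the analytic function $G_l(a,\hat\xi(a))$ has uncountably many zeros there, and so vanishes identically. But it tends to 1 as $a\to0$, a contradiction. $\square$

**6. Proof of Theorem 2.1.** We first describe $\tau$ near $-\infty$.

In case (I), $\kappa\psi(m)-\log m$ is analytic at 0. So $e^{\kappa\psi}$ has a local inverse $g(z)=\sum_{l\geq1} g_lz^l$, with $g_l$ real and $g_1>0$, and $\tau(\theta)=g(e^{\kappa\theta})$ when $\operatorname{Re}\theta$ is large and negative. Hence $\tau$ has period $2iP$ on $S$, and $g$ extends to the unit disk. Since $g$ is injective near 0, there is no smaller imaginary period.

In case (II), write $V(m)=v_0m^p(1+O(m))$, $\gamma=1/(p-1)$ and $b_0=(\gamma/v_0)^\gamma$. We claim that, for some $\sigma_0<0$,
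$$\tau(\theta)\sim b_0(-\theta)^{-\gamma},\qquad k''(\theta)\sim\gamma b_0(-\theta)^{-\gamma-1}\qquad(\theta\to\infty,\ \operatorname{Re}\theta\le\sigma_0). \tag{6.1}$$
The substitution $\tau=b_0W^{-\gamma}$ turns (2.1) into $W'=-1+O(|W|^{-\gamma})$ in a region $|W|>W_1$, $|\arg W|<\pi$. Take $W_1$ so large that the error is at most $1/4$, and take $\sigma_0$ with $W_0=W(\sigma_0)\ge2W_1$. Along a ray $\theta=\sigma_0-se^{i\phi}$ with $|\phi|\le\pi/2$, we have
$$|W-W_0-se^{i\phi}|\le s/4$$
as long as $W$ stays in the region. Since $|W_0+se^{i\phi}|\ge\max(W_0,s)$, this inequality keeps $W$ in the region and gives $|W|\ge\frac34\max(W_0,s)$. Inserting this bound in the equation, we get $W=se^{i\phi}+o(s)$ uniformly in $\phi$. This proves (6.1).

Part (d) follows from these descriptions and (2.5). In case (II), $N(\sigma)\asymp|\sigma|^{1-\gamma}$ as $\sigma\to-\infty$, and $\gamma\le1$.

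*Proof of* (a). The imaginary part of $\tau(\sigma+it)$ is positive for small $t>0$, because $k''(\sigma)>0$. Suppose that it first vanishes at $t_0>0$. Then $\tau(\sigma+it_0)=\tau(\sigma-it_0)$, and uniqueness for (2.1) makes $2it_0$ a period of $\tau$. In case (I) this forces $t_0\ge P$. In case (II) it contradicts (6.1). In case (III) there is no such $t_0$, since $V>0$ on $\mathbb R$ and solutions of $z'=iV(z)$ can cross the real axis only upward.

*Proof of* (b). By (a), $D(\sigma,t)$ is positive and increasing in $t$ for $0<t\le P$, and we may assume that $\delta$ is small. By (2.6), $D(\sigma,\delta)$ has a positive limit as $\sigma\to0$. By symmetry, the same is true at the left end of $\Theta$ in case (III). Hence
$$D(\sigma,t)\ge c\qquad(\sigma\in J,\ \delta\le|t|\le P). \tag{6.2}$$
This settles case (I).

In the other two cases, there is $\sigma_0\in\Theta$ such that $\operatorname{Im}\tau(\sigma_0+it)\ge c/t$ for large $t$. In case (II) this follows from (6.1). In case (III), any $\sigma_0$ will do. Indeed, the trajectory is bounded by (2.4). If it had a real accumulation point as $t\to\infty$, then, as the field points upward there, it would visit the lower half plane at positive times, contrary to (a).

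Thus $D(\sigma_0,t)\ge c\log(2+|t|)-C$. The first bound in (2.4) is integrable in $\sigma$ over bounded intervals, because $\beta<1$. So $|D(\sigma,t)-D(\sigma_0,t)|\le C$ for $\sigma\in J$ and all $t$. Together with (6.2), this gives (b).

*Proof of* (c). The bound on $k''$ follows from continuity and from the descriptions of $\tau$ at the ends of $\Theta$. We turn to the bound on $D$, with $t\ge0$. For $\sigma$ in a compact subset of $\Theta$, we have $D(\sigma,t)\ge ct^2$ for small $t$, and (b) covers the other values of $t$. It remains to treat the ends.

In case (I), as $\sigma\to-\infty$, the inequality $1-\cos lx\le l^2(1-\cos x)$ gives
$$D(\sigma,t)=\sum_{l\ge1}\frac{g_l}{l\kappa}e^{l\kappa\sigma}(1-\cos l\kappa t)\ge ce^{\kappa\sigma}t^2\qquad(0\le t\le P).$$
This suffices, since $r(\sigma)=P$ and $N(\sigma)\asymp e^{\kappa\sigma}$.

In case (II), let $\sigma\to-\infty$ and use (6.1) with $\theta=\sigma+it$. For $t\le|\sigma|/2$, the argument of $(-\theta)^{-\gamma-1}$ lies between 0 and $2\arctan(1/2)<\pi/2$. So $\operatorname{Re}k''(\theta)\ge c|\sigma|^{-\gamma-1}$, and $\operatorname{Im}\tau(\theta)\ge ct|\sigma|^{-\gamma-1}$. For $t\ge|\sigma|/2$, the argument of $(-\theta)^{-\gamma}$ lies between $\gamma\arctan(1/2)$ and $\pi/2$, so $\operatorname{Im}\tau(\theta)\ge ct^{-\gamma}$. In both ranges,
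$$\operatorname{Im}\tau(\sigma+it)\ge c|\sigma|^{1-\gamma}\frac{t}{\sigma^2+t^2},$$
and integration gives the bound.

Finally, let $\sigma\to0$. The same argument, with (2.5) in place of (6.1) and $\beta$ in place of $\gamma$, gives the bound for $t\le\delta$, where $\delta$ is small and fixed. For $t\ge\delta$ it follows from (b), since
$$|\sigma|^\alpha\log(1+t^2/\sigma^2)\le C\log(2+t)\qquad\text{for }|\sigma|\le1 .$$
The left end in case (III) is symmetric. $\square$
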